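\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\proof{{\em Proof}}
\newcommand\edp{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\exn}{{\bf E}\,}
\newcommand{\pr}{{\bf P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title{Blackwell's Theorem in Four-Dimensional Time\\ and the Square-Root Barrier\\ for the Divisor Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
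For a random walk with $r$-dimensional time and i.i.d.\ jumps with mean $\mu>0$, the expected number of visits to $[x,x+\D)$ equals
\[
\sum_{n\ge1}d_r(n)\,\pr(S_n\in[x,x+\D)),
\]
where $d_r$ is the $r$-fold divisor function. Blackwell's theorem for these sums was known for $r\le3$ and finite variance. We prove it for $r=4$. For all $r\le4$, the only moment assumption needed is that the mean and the sum itself are finite. The main step is the relation $\sum_{x<n\le x+y}d_4(n)\sim\frac16y\ln^3x$ for $x^{1/2-o(1)}\le y\le x$, a range that includes intervals shorter than $\sqrt x$. It follows from a new bound for bilinear exponential sums with a monomial phase of size $X$ and arbitrary coefficients. The bound improves the double large sieve by a power of $X$ whenever both variables are at most $X^{1-\delta}$. It is proved by van der Corput differencing of unitary operators.
\end{abstract}

\section{Introduction}

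Suppose that to each point of $\N^r$ there is attached an independent copy of a random variable $\xi$ with distribution $F$ and finite mean $\mu>0$. Add up the variables in each of the boxes $[1,n_1]\times\cdots\times[1,n_r]$. These sums form a random walk with $r$-dimensional time. How many of them, on average, fall into a remote interval
\[
\D[x):=[x,x+\D)
\]
of fixed length $\D>0$?

The sum over a box of volume $n$ is distributed as the ordinary random walk $S_n:=\xi_1+\cdots+\xi_n$. The number of such boxes is the number $d_r(n)$ of solutions of $n_1\cdots n_r=n$. So the answer is the increment
\[
h(x,\D):=\sum_{n\ge1}a_n\pr(S_n\in\D[x))
\]
of the weighted renewal function with weights $a_n=d_r(n)$. We denote it by $h_r(x,\D)$. The average order of $d_r$ suggests that
\begin{equation}\label{NW}
h_r(x,\D)\sim\frac{\D}{\mu}\,\frac{(\ln x)^{r-1}}{(r-1)!},\qquad x\to\infty.
\end{equation}
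For $r=1$ this is Blackwell's theorem.

The problem goes back to Ney and Wainger \cite{NW}, who treated $r=2$. It was taken further in \cite{MM,GK}. Galambos, Indlekofer and K\'atai \cite{GIK} obtained \eqref{NW} for $r=2,3$ and integer-valued jumps with finite variance, and found the order of magnitude of $h_r$ for every $r$. To our knowledge, for $r\ge4$ and finite variance, \eqref{NW} has been available only under unproved hypotheses on the divisor problem.

For increasing regularly varying weights, the asymptotics of $h(x,\D)$ was found by Alsmeyer \cite{Al}. Irregular weights were studied by A.~A.~Borovkov and K.~A.~Borovkov \cite{BB}, whose paper is our starting point. They showed that, when $F$ is attracted to a stable law and certain growth and tail conditions hold, the weights can be replaced by their moving averages. The averages must be regular over windows that are {\em shorter\/} than the spread of $S_n$. When the variance is finite, the windows have length $o(\sqrt n)$.

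This explains the difficulty with \eqref{NW}. One needs the relation
\begin{equation}\label{short}
\sum_{x<n\le x+y}d_r(n)\sim y\,\frac{(\ln x)^{r-1}}{(r-1)!}
\end{equation}
for $y=\ep\sqrt x$ and every $\ep>0$. For $r=2,3$ the remainder in the asymptotic formula for $\sum_{n\le x}d_r(n)$ is $O(x^{c})$ with $c<1/2$ (see Chapter~13 in \cite{Iv}), and \eqref{short} follows. For $r=4$ the bound is $x^{1/2+o(1)}$, due to Hardy and Littlewood \cite{HL}. The widest range for \eqref{short} with $r=4$ that we know of is $y/(\sqrt x\ln x)\to\infty$ (see \cite{GKLN,Zh}). It comes from the fourth moment of the zeta function, whose order is known exactly.

The same barrier can be expressed in terms of exponential sums. Put $e(t):=e^{2\pi it}$, fix $\alpha,\beta\ne0$, and let $\cN(X,M,N)$ be the $\ell^2$ operator norm of the matrix
\[
e\bigl(X(m/M)^\alpha(n/N)^\beta\bigr),\qquad M\le m<2M,\quad N\le n<2N.
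\]
The double large sieve \cite{BI,FI} states that, for $X,M,N\ge1$,
\begin{equation}\label{LS}
\cN(X,M,N)\ll\bigl(X+M+N+MN/X\bigr)^{1/2}.
\end{equation}
Here and below, $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$. For $M,N\le X$ the bound \eqref{LS} is $X^{1/2}$, which just fails to give \eqref{short} for $r=4$ and $y=\sqrt x$. The improvements of \eqref{LS} known to us (see e.g.\ \cite{FI,RS}) need much shorter variables or additional structure in the coefficients.

In this paper we pass the barrier. In Section~\ref{ren} we establish \eqref{NW} for all $r\le4$, under a moment condition that is necessary and sufficient. No second moment or domain of attraction is assumed. The arithmetic input is proved in Section~\ref{div}: for $r=4$, relation \eqref{short} holds whenever $x^{1/2-o(1)}\le y\le x$. That proof relies on Section~\ref{bil}, which can be read independently. There we show that
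\[
\cN(X,M,N)\ll X^{1/2-\gamma(\delta)}\qquad\mbox{for}\quad M,N\le X^{1-\delta},
\]
with $\gamma(\delta)>0$ for every $\delta\in(0,1)$, provided that $1/\beta\notin\N$. We do not settle \eqref{NW} for $r\ge5$, and we do not lower the Hardy--Littlewood exponent itself.

\section{The case where the weights are regular on intervals of length $\ep\sqrt n$}\label{ren}

We will use the following two conditions.

\medskip

{\bf Condition [F].} {\em One has $0<\mu<\infty$, and either $F$ is non-lattice (not concentrated on any set $a+b\Z$), or $F$ is concentrated on $\Z$ and has maximal span~$1$. In the second case, $x$ and $\D$ are taken to be integers.}

\medskip

Let $g>0$ be a non-decreasing slowly varying function on $[0,\infty)$.

\medskip

{\bf Condition [A$_g$].} {\em One has $a_n\ge0$ and, for every fixed $\ep>0$,}
\[
\sum_{x<n\le x+\ep\sqrt x}a_n\sim\ep\sqrt x\,g(x),\qquad x\to\infty.
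\]

Write $t^-:=\max\{-t,0\}$. Our main result on random walks is as follows.

\begin{Theorem}\label{T1}
Let $r\le4$ and let {\bf[F]} hold. If
\begin{equation}\label{mom}
\exn\xi^-\ln^{r-1}(e+\xi^-)<\infty,
\end{equation}
then \eqref{NW} holds for every fixed $\D>0$. Otherwise $h_r(x,\D)=\infty$ for all $x$ and~$\D$.
\end{Theorem}

Its probabilistic part applies to general weights.

\begin{Theorem}\label{T2}
Let {\bf[F]} and {\bf[A$_g$]} hold. If\/ $\exn\xi^-g(\xi^-)<\infty$, then
\[
h(x,\D)\sim\frac\D\mu\,g(x),\qquad x\to\infty,
\]
for every fixed $\D>0$. Otherwise $h(x,\D)=\infty$ for all $x$ and $\D$.
\end{Theorem}

\begin{Remark}{\em
Condition \eqref{mom} is void when $\xi\ge0$. Some assumption on the span is needed: if $\xi\equiv1$ then $h_r(x,1)=d_r(x)$.}
\end{Remark}

Theorem~\ref{T1} follows from Theorem~\ref{T2} with $g(t)=\ln^{r-1}(e+t)/(r-1)!$. Indeed, {\bf[A$_g$]} is classical for $a_n=d_r(n)$ with $r\le3$, and for $r=4$ it is contained in Theorem~\ref{T3} below. The proof of Theorem~\ref{T2} requires two lemmata. In this section, $J$ runs over $1,2,4,8,\ldots$

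\begin{Lemma}\label{L1}
Let $\{W_j\}$ be a random walk whose jump $\zeta$ has finite mean $\mu'>0$. Then, for $t\ge1$ and $x>0$,
\begin{equation}\label{vis}
\sup_y\sum_{j\ge0}\pr(W_j\in[y,y+t))\ll t,\qquad
\pr\Bigl(\max_{j\le n}W_j\ge x\Bigr)\ll\frac nx.
\end{equation}
If also $\exn\zeta^-g(\zeta^-)<\infty$, then
\begin{equation}\label{back}
\sum_Jg(J)\pi_J<\infty,\qquad\mbox{where}\quad
\pi_J:=\pr\Bigl(\min_{J\le j<2J}W_j\le\mu'J/2\Bigr).
\end{equation}
\end{Lemma}

\proof. The first bound in \eqref{vis} follows from transience and the strong Markov property. The second is Markov's inequality for the sum of the absolute values of the jumps.

Choose $R$ with $\exn\min\{\zeta,R\}\ge3\mu'/4$, and truncate the jumps at $R$ from above and at $-J$ from below. Kolmogorov's inequality gives
\[
\pi_J\ll J\pr(\zeta<-J)+J^{-1}\bigl(R^2+\exn\min\{\zeta^-,J\}^2\bigr).
\]
Since $g$ is slowly varying, $\sum_Jg(J)\min\{J,t^2/J\}\ll1+tg(t)$. This yields \eqref{back}.\edp

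We use the familiar device of splitting off a regular component of $F$. Define $p\in(0,1/2]$ and distributions $F_1,F_2$ by
\[
F=pF_1+(1-p)F_2,\qquad pF_1(dt)=\tfrac12e^{-t^2}F(dt).
\]
Then $F_1$ has all moments and the same null sets as $F$. Let $m$ be its mean, and put $\kappa:=p/(1-p)$. Let $\{Y_k\}$ and $\{Z_j\}$ be independent random walks with jump distributions $F_1$ and $F_2$. For any weights $c_n\ge0$,
\begin{equation}\label{split}
\sum_{n\ge0}c_n\pr(S_n\in\D[x))=\sum_{j\ge0}\exn K_j^c(x-Z_j),
\end{equation}
where
\[
K_j^c(y):=\sum_{k\ge0}c_{j+k}\,\nu_j(k)\,\pr(Y_k\in\D[y)),\qquad
\nu_j(k):=\binom{j+k}{k}p^k(1-p)^j.
\]
We will compare $c_n=a_n$ (with $a_0:=0$) and $c_n=g(n)$. In the arithmetic case, $y$ is an integer.

\begin{Lemma}\label{L2}
Let {\bf[F]} and {\bf[A$_g$]} hold, and put $v:=(y-m\kappa j)/\sqrt j$. There are $\ep_j\downarrow0$ such that, for all $y$ and $j\ge1$,
\begin{equation}\label{diff}
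|K_j^a(y)-K_j^g(y)|\le\ep_j\,g(j)j^{-1/2}(1+|v|)^{-3/2}.
\end{equation}
Moreover, $K_j^a(y)\gg g(j)j^{-1/2}$ if $|v|\le1$ and $j$ is large.
\end{Lemma}

\proof. For every fixed $A$,
\begin{equation}\label{loc}
\pr(Y_k\in\D[y))\ll(k+1)^{-1/2}\bigl(1+|y-mk|/\sqrt{k+1}\,\bigr)^{-A}.
\end{equation}
For $A=0$ this is the usual bound for concentration functions \cite{Pe}. If $|y-mk|>2\D$, one of the two halves of the sum $Y_k$ must deviate from its mean by at least $|y-mk|/4$. Apply Markov's inequality with a high moment to that half, and the concentration bound to the other.

Put $s:=(k-\kappa j)/\sqrt j$. The numbers $(1-p)\nu_j(k)$ form the distribution of a sum of $j+1$ geometric variables with mean $\kappa$. So the same argument gives $\nu_j(k)\ll j^{-1/2}(1+|s|)^{-7}$. Also
\[
y-mk=\sqrt j\,(v-ms),\qquad(1+|s|)^{-2}\ll(k+1)/j\ll1+|s|.
\]
Hence \eqref{loc} with $A=2$ implies that
\[
\nu_j(k)\pr(Y_k\in\D[y))\ll j^{-1}(1+|s|)^{-3}(1+|v|)^{-2}.
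\]
For both choices of weights, the sum of $c_{j+k}$ over $i\le|s|<i+1$ is $O((1+i)\sqrt j\,g(j))$, by {\bf[A$_g$]} and slow variation. So, for $R\ge0$, the terms with $|s|\ge R$ contribute to $K_j^c(y)$ at most
\begin{equation}\label{tail}
O\bigl((1+R)^{-1}g(j)j^{-1/2}(1+|v|)^{-2}\bigr).
\end{equation}

For $|s|<R$, the Gnedenko and Stone--Shepp local theorems (stated in Section~2 of \cite{BB}) give, uniformly in $y$ as $j\to\infty$,
\[
j\,\nu_j(k)\pr(Y_k\in\D[y))=C_0\exp\{-C_1s^2-C_2(v-ms)^2\}+o(1),
\]
with constants $C_i>0$. Together with {\bf[A$_g$]}, this proves the lower bound. The main term is Lipschitz in $s$, uniformly in $v$. Over any fixed interval of values of $s$, the sums of $a_{j+k}$ and of $g(j+k)$ are asymptotically equal and of order $\sqrt j\,g(j)$. Cutting $(-R,R)$ into short intervals and then letting $R\to\infty$, we obtain
\[
\sup_y|K_j^a(y)-K_j^g(y)|=o\bigl(g(j)j^{-1/2}\bigr).
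\]
A weighted geometric mean of this bound and \eqref{tail} with $R=0$ gives \eqref{diff}.\edp

\proof\ {\em of Theorem~\ref{T2}.} Assume that $\exn\xi^-g(\xi^-)<\infty$. We begin with the relation
\begin{equation}\label{smooth}
\sum_ng(n)\pr(S_n\in\D[x))\sim\frac\D\mu\,g(x),
\end{equation}
which is a special case of \cite{Al}. To check it, apply Lemma~\ref{L1} to $\{S_n\}$ and use the strong Markov property. The probabilities with $n\le\ep x$ have sum $O(\ep)$. Those with $n\ge8x/\mu$ have sum $o(1)$, even with the weights $g(n)$. In between, $g(n)\sim g(x)$. So \eqref{smooth} follows from Blackwell's theorem.

Now put $W_j:=Z_j+m\kappa j$. Its jump $\zeta$ has mean $\mu'=\mu/(1-p)$. As $F/2\le(1-p)F_2\le F$, the expectations $\exn\zeta^-g(\zeta^-)$ and $\exn\xi^-g(\xi^-)$ are finite together. The term $j=0$ in \eqref{split} tends to zero by dominated convergence. So, by \eqref{diff}, $h(x,\D)$ differs from the sum in \eqref{smooth} by $o(1)+O\bigl(\sum_J\ep_Jg(J)b_J\bigr)$, where
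\[
b_J:=J^{-1/2}\sum_{J\le j<2J}\exn\bigl(1+|x-W_j|/\sqrt J\,\bigr)^{-3/2}.
\]
The first bound in \eqref{vis} and the strong Markov property show that, for any $t>0$,
\[
b_J\ll\pr\Bigl(\min_{J\le j<2J}|W_j-x|\le t\Bigr)+(\sqrt J/t)^{1/2}.
\]
For $J\le4x/\mu'$ take $t=x/2$. Then $b_J\ll(J/x)^{1/2}$, and these $J$ contribute $o(g(x))$. For larger $J$ take $t=\mu'J/4$. Then $b_J\ll\pi_J+J^{-1/4}$, and these $J$ contribute $o(1)$ by \eqref{back}. This proves the first assertion.

Assume now that $\exn\xi^-g(\xi^-)=\infty$. Then $\sum_JJg(J)p_J=\infty$, where $p_J:=\pr(4\mu'J<-\zeta\le8\mu'J)$. Fix $x$. The event
\[
\Omega_J:=\bigl\{|W_j-\mu'j|\le\mu'\max\{j,J\}/10\ \mbox{ for all }j\bigr\}
\]
has probability tending to one. For $t\in(4\mu'J,8\mu'J]$, let $Q_t$ be the number of $j$ with $|W_j-t-x|\le\sqrt J$. For large $J$, we have $\exn Q_t\gg\sqrt J$ by the renewal theorem, and $\exn Q_t^2\ll J$ by \eqref{vis} and the Markov property. Hence $\exn(Q_t;\Omega_J)\gg\sqrt J$, uniformly in $t$. On $\Omega_J$, all the $j$ counted by $Q_t$ lie in $[3J,10J]$.

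For $1\le k\le J$, consider the event that the $k$-th jump equals $-t$ for such a $t$, and the walk with that jump deleted satisfies $\Omega_J$. These events are disjoint, so
\[
\sum_{3J\le j\le11J}\pr(|W_j-x|\le\sqrt J\,)\gg J^{3/2}p_J.
\]
By \eqref{split} and the lower bound in Lemma~\ref{L2}, we get $h(x,\D)\gg\sum_{J\ge J_0}Jg(J)p_J=\infty$.\edp

\section{The case where the weights are the values of $d_4$}\label{div}

\begin{Theorem}\label{T3}
For every $\ep>0$ there is an $\eta>0$ such that, for all large $x$ and all $y\in[x^{1/2-\eta},x]$,
\[
\Bigl|\sum_{x<n\le x+y}d_4(n)-\frac y6\ln^3x\Bigr|\le\ep\,y\ln^3x.
\]
In particular, \eqref{short} holds for $r=4$ whenever $x^{1/2-o(1)}\le y\le x$.
\end{Theorem}

\begin{Remark}{\em
In the terminology of \cite{BB}, it follows that $d_4$ is $\psi$-locally constant on average for $\psi(t)=\sqrt t$. One can average over windows of length $\sqrt n/\ln n$.}
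\end{Remark}

Long intervals can be subdivided, so we may assume that $y\le x^{1/2}$. Fix a small $\delta>0$, let $\gamma=\gamma(\delta)\le\delta$ be the exponent from Theorem~\ref{T4}, and put $\eta:=\gamma/8$. Assume that $x^{1/2-\eta}\le y\le x^{1/2}$.

Fix a smooth function $0\le w\le1$ supported in $[-1,2]$. Fix also a smooth $\omega\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\omega(t/2^j)=1$ for $t>0$. For a quadruple $\bN=(N_1,\ldots,N_4)$ of numbers from $\{1,2,4,\ldots\}$, put
\[
\Sigma_\bN:=\sum_{n_1,\ldots,n_4}w\Bigl(\frac{n_1n_2n_3n_4-x}{y}\Bigr)\prod_{i=1}^4\omega\Bigl(\frac{n_i}{N_i}\Bigr),
\]
and let $I_\bN$ be the corresponding integral over real $n_i$. Both vanish unless $N_1N_2N_3N_4\asymp x$, which we assume from now on. Clearly $I_\bN\ll y$, and
\begin{equation}\label{tot}
\sum_\bN\Sigma_\bN=\sum_nd_4(n)\,w\Bigl(\frac{n-x}y\Bigr),\qquad
\sum_\bN I_\bN=\frac y6\ln^3x\int w+O(y\ln^2x).
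\end{equation}
Call $\bN$ {\em good\/} if, after reordering so that $N_1\ge\cdots\ge N_4$,
\[
N_4\ge x^\delta\qquad\mbox{and}\qquad N_3N_4\le x^{1/2-\delta}.
\]
Lemma~\ref{L3} evaluates the sums for good quadruples. Lemma~\ref{L4} will be used to bound the rest.

\begin{Lemma}\label{L3}
If\/ $\bN$ is good then $\Sigma_\bN=I_\bN+O(yx^{-\eta})$, with a constant depending on $\delta$ and $w$.
\end{Lemma}

\proof. Let $N_1\ge\cdots\ge N_4$. Fix $n_3,n_4$, put $n=n_3n_4$, and apply Poisson summation in $n_1,n_2$, with frequencies $m_1,m_2$. Each differentiation in $n_i$ costs a factor $O(x/(yN_i))$, and $x/y\le x^{1/2+\eta}$. So, with an error smaller than any power of $x$, we may assume that
\[
P:=\max\{|m_1|N_1,|m_2|N_2\}\le x^{1/2+2\eta}.
\]
In the variables $t=n_1$ and $u=nn_1n_2$, the Fourier integral becomes
\[
\frac1n\int w\Bigl(\frac{u-x}y\Bigr)\mathcal J\,du,\qquad
\mathcal J:=\int\omega\Bigl(\frac t{N_1}\Bigr)\omega\Bigl(\frac u{ntN_2}\Bigr)e\Bigl(m_1t+\frac{m_2u}{nt}\Bigr)\frac{dt}t.
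\]

For $m_1=m_2=0$, this expression is $O(y/(N_3N_4))$, and differentiation in $n_i$, $i=3,4$, gains a factor $1/N_i$. Replacing the sum over $n_3,n_4$ by an integral, we find that the zero frequency contributes $I_\bN+O(y/N_4)$.

For the other frequencies, $P\ge x^\delta$. The derivative of the phase in $\mathcal J$ with respect to $\ln t$ is $m_1t-m_2u/(nt)$. Its absolute value is $\gg P$ unless
\begin{equation}\label{stat}
m_1m_2>0,\qquad 1/8\le m_1N_1/(m_2N_2)\le8.
\end{equation}
The higher derivatives are $O(P)$, so integration by parts disposes of the terms that violate \eqref{stat}. By complex conjugation, it suffices to consider $m_1,m_2>0$.

Put $m:=m_1m_2$ and $Z:=(mu/n)^{1/2}$, so that $Z\asymp m_1N_1\asymp m_2N_2$. Substituting $t=Ze^z/m_1$ and then $s=\sqrt2\sinh(z/2)$, we get
\begin{align}
\mathcal J&=\int\omega\Bigl(\frac{Ze^z}{m_1N_1}\Bigr)\omega\Bigl(\frac{Ze^{-z}}{m_2N_2}\Bigr)e(2Z\cosh z)\,dz
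=e(2Z)\int G(s)e(2Zs^2)\,ds\notag\\
&=\frac{e(2Z+1/8)}{2\sqrt Z}\int\widehat G(v)\,e\Bigl(-\frac{v^2}{8Z}\Bigr)dv.\label{fres}
\end{align}
Here $G$ is the product of the two $\omega$-factors and $dz/ds$, and $\widehat G$ is its Fourier transform. The support of $G$ and its derivatives of each order in $s,\ln m_1,\ln m_2,\ln n$ are uniformly bounded.

Fix $u$. Split the sum into $O(\ln^2x)$ parts in which $m_1,m_2,m,n$ lie in dyadic intervals with left endpoints $M_1,M_2,M,N$. Put $X:=2(uM/N)^{1/2}$. Then $2Z=X(m/M)^{1/2}(n/N)^{-1/2}$ and
\begin{equation}\label{sizes}
x^\delta\ll X\ll x^{1/2+2\eta},\qquad N\ll x^{1/2-\delta},\qquad
\frac MX\asymp\frac{XN}x\ll x^{-3\delta/4}.
\end{equation}
By \eqref{fres},
\[
n^{-1}\mathcal J=N^{-1}X^{-1/2}e(2Z)\,\Psi(m_1/M_1,m_2/M_2,n/N),
\]
where $\Psi$ has uniformly bounded derivatives of each order on $[1/2,3]^3$. After multiplication by a smooth cutoff, its Fourier transform has bounded $L^1$ norm. Fourier inversion therefore separates the variables.

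We are left with bilinear sums in $m,n$ with kernel $e(2Z)$ and coefficients bounded by $d_2(m)$ and $d_2(n)$. All restrictions on $(m_1,m_2)$ are absorbed into the first coefficient. With $\alpha=1/2$ and $\beta=-1/2$, each part is thus at most
\begin{equation}\label{part}
x^{o(1)}N^{-1}X^{-1/2}(MN)^{1/2}\,\cN(X,M,N)=x^{o(1)}(X/x)^{1/2}\,\cN(X,M,N).
\end{equation}

If $X\le x^{1/2-\delta/4}$, then \eqref{LS} and \eqref{sizes} give $\cN\ll x^{1/4-\delta/8}$. So \eqref{part} is at most $x^{-\delta/4+o(1)}$.

If $X>x^{1/2-\delta/4}$, then $M/X$ and $N/X$ are both $O(x^{-3\delta/4})$. As $X\le x^{2/3}$, we have $M,N\le X^{1-\delta}$ for large $x$, and Theorem~\ref{T4} applies. So \eqref{part} is at most
\[
x^{-1/2+o(1)}X^{1-\gamma}\le x^{2\eta-\gamma/2+o(1)}.
\]
In both cases the bound is $x^{-2\eta+o(1)}$. It remains to add up the parts and integrate over $u$.\edp

\begin{Lemma}\label{L4}
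Let $t\ge1$. For large $x$, the number of quadruples of positive integers with $x-y\le n_1n_2n_3n_4\le x+2y$ and $t\le n_1\le tx^{4\delta}$ is at most
\[
C(\ln(1/\delta))^{-1/2}\,y\ln^3x,
\]
where $C$ is an absolute constant.
\end{Lemma}

\proof. Let $k(n)$ be the number of distinct primes $p>x^{4\delta}$ dividing $n$. Choose one of the $d_4(n)$ factorizations of $n$ uniformly at random. The exponents of different primes in $n_1$ are independent. If $p$ has exponent $l\ge1$ in $n$, its exponent in $n_1$ takes each value with probability at most $3/(l+3)\le3/4$.

The Kolmogorov--Rogozin inequality \cite{Pe} bounds the concentration function of a sum of independent variables by an absolute constant times $(\sum_i(1-Q_i))^{-1/2}$. Here $Q_i$ are the concentration functions of the summands, for intervals of the same length. Applying it to $\ln n_1$, we get, for any $K>0$,
\[
\pr(t\le n_1\le tx^{4\delta})\ll(1+k(n))^{-1/2}\le K^{-1/2}+2^{K-k(n)}.
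\]
Shiu's theorem \cite{Sh} gives, uniformly over multiplicative functions $0\le f\le d_4$ and for our range of $y$,
\[
\sum_{x-y\le n\le x+2y}f(n)\ll\frac y{\ln x}\exp\Bigl\{\sum_{p\le2x}\frac{f(p)}p\Bigr\}.
\]
For $f=d_4$ the right side is $O(y\ln^3x)$. For $f(n)=d_4(n)2^{-k(n)}$ it is $O(\delta^2y\ln^3x)$. Now take $2^K=1/\delta$.\edp

\proof\ {\em of Theorem~\ref{T3}.} If $N_1\ge\cdots\ge N_4$ and $N_3N_4>x^{1/2-\delta}$, then
\[
x^{1/2-\delta}<N_3^2\le N_1N_2\ll x^{1/2+\delta}.
\]
So, if $\bN$ is not good, one of the variables in $\Sigma_\bN$ is confined to $[1,x^{4\delta}]$ or to $[x^{1/4-2\delta},x^{1/4+2\delta}]$. Lemma~\ref{L4} bounds the sum of these $\Sigma_\bN$. There are $O(\delta\ln^3x)$ such quadruples, so their integrals $I_\bN$ have sum $O(\delta y\ln^3x)$. By Lemma~\ref{L3} and \eqref{tot}, for large $x$,
\[
\Bigl|\sum_nd_4(n)\,w\Bigl(\frac{n-x}y\Bigr)-\frac y6\ln^3x\int w\Bigr|\le C'(\ln(1/\delta))^{-1/2}y\ln^3x,
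\]
where $C'$ does not depend on $\delta$ or $w$. Choose $\delta$ so that $C'(\ln(1/\delta))^{-1/2}<\ep/2$. Then take for $w$ a minorant and a majorant of the indicator of $(0,1]$, with integrals within $\ep$ of $1$.\edp

\section{The case where both variables of a bilinear sum are smaller than its phase}\label{bil}

\begin{Theorem}\label{T4}
Let $\alpha,\beta$ be non-zero real numbers such that $1/\beta$ is not a positive integer. Let $0<\delta<1$, $q:=\lceil1/\delta\rceil+1$ and $\gamma:=2^{-q-1}q^{-2}$. Then, for $1\le M,N\le X^{1-\delta}$ and any complex $A_m,B_n$,
\[
\Bigl|\sum_{M\le m<2M}\,\sum_{N\le n<2N}A_mB_n\,e\bigl(X(m/M)^\alpha(n/N)^\beta\bigr)\Bigr|
\ll X^{1/2-\gamma}\|A\|_2\|B\|_2.
\]
The implied constant depends only on $\alpha,\beta,\delta$.
\end{Theorem}

\begin{Remark}{\em
No saving is possible for $M=X$, since $\cN\gg M^{1/2}$. Some condition on the exponents is also needed: if $\alpha=\beta=1$ and $M=N=\sqrt X$, then all entries of the matrix equal $1$.}
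\end{Remark}

\begin{Remark}{\em
The idea of the proof is as follows. The sum is $X^{1/2}$ times the inner product of two functions, and \eqref{LS} is the Cauchy--Schwarz inequality. Because $m$ and $n$ are integers, the functions are nearly fixed by two unitary operators $V$ and $U$, respectively. Van der Corput's inequality lets us pass from an operator to its commutator with a power of $V$. Each step makes the generator smaller by a power of $X$. After a bounded number of steps, a first-order expansion finishes the proof.

The tools are classical: Weyl--van der Corput differencing, the Weyl calculus with Egorov's theorem (see \cite{Zw}), and the contraction of iterated commutators, as in Zassenhaus' lemma. We prove the forms that we need. Periodicity and duality were also applied alternately, in a different way, by Kaczorowski and Perelli \cite{KP} in their work on the Selberg class.}
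\end{Remark}

We may assume that $X$ is large and $\|A\|_2=\|B\|_2=1$. Put
\[
\theta:=X^{-1/(q-1/2)},\qquad L:=\lfloor\theta^{-1/(4q)}\rfloor,\qquad\Theta:=2L\theta.
\]
Then $q\ge3$ and
\begin{equation}\label{par}
\frac{\max\{M,N\}}X\le\theta,\qquad X\theta^q=\theta^{1/2},\qquad X\Theta^q\ll\theta^{1/4},\qquad\Theta\ll\theta^{3/4}\le\frac1L.
\end{equation}
So we can choose $\sigma,\tau\in[\theta,2\theta]$ such that $X\sigma/M$ and $X\tau/N$ are integers.

The points $u_m:=(m/M)^\alpha$ and $v_n:=(n/N)^\beta$ lie in a fixed compact subset of $(0,\infty)$. Fix real functions $\chi,\chi_1,\varphi,\psi\in C_c^\infty(0,\infty)$ such that $\chi=1$ near that set, $\chi_1=1$ on the support of $\chi$, and
\[
\varphi(u)=u^{1/\alpha},\qquad\psi(v)=v^{1/\beta}\qquad\mbox{near the support of }\chi_1.
\]
Let $\cF f(v):=X^{1/2}\int f(u)e(-Xuv)\,du$ be the rescaled Fourier transform on $L^2(\R)$. Define unitary operators $V$ and $U$ by
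\[
Vf(u):=e(X\sigma\varphi(u))f(u),\qquad\cF Uf(v):=e(X\tau\psi(v))\cF f(v).
\]
Finally, with $k(t):=\int\chi(v)e(tv)\,dv$, put
\[
f(u):=X^{1/2}\sum_mA_mk(X(u-u_m)),\qquad
\tilde f(u):=\chi(u)\sum_n\overline{B_n}\,e(Xuv_n).
\]

\begin{Lemma}\label{L5}
One has
\begin{equation}\label{inner}
\langle f,\tilde f\rangle=X^{-1/2}\sum_{m,n}A_mB_ne(-Xu_mv_n)+O(X^{-1}),
\end{equation}
\begin{equation}\label{inv}
\|f\|+\|\tilde f\|\ll1,\qquad\|Vf-f\|+\|U\tilde f-\tilde f\|\ll\theta,
\end{equation}
\begin{equation}\label{supp}
\|\chi_1f-f\|\ll X^{-1},\qquad\chi_1\cF f=\cF f.
\end{equation}
\end{Lemma}

\proof. The function $k$ decays rapidly, and $\chi=1$ near $u_m$ and $v_n$. Hence
\[
X\int k(X(u-u_m))\chi(u)e(-Xuv_n)\,du=e(-Xu_mv_n)+O(X^{-2}),
\]
which gives \eqref{inner}.

The points $Xu_m$ are separated by $\gg X/M\ge1$. So, by Cauchy--Schwarz, any functions with $|k_m(t)|\le C(1+|t|)^{-2}$ satisfy
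\[
\Bigl\|X^{1/2}\sum_mA_mk_m(X(\,\cdot-u_m))\Bigr\|\ll C.
\]
Since $X\sigma\varphi(u_m)=(X\sigma/M)m$ is an integer, we have $|e(X\sigma\varphi(u))-1|\ll\theta X|u-u_m|$. Also $|\chi_1(u)-1|\ll|u-u_m|$. This gives the three bounds involving $f$. Those for $\tilde f$ follow in the same way from
\[
\cF\tilde f(v)=X^{1/2}\sum_n\overline{B_n}\,k(X(v_n-v)).
\]
Lastly, $\cF f(v)=\chi(v)\sum_mA_me(-Xu_mv)$.\edp

The sign of the phase in \eqref{inner} is immaterial, so our task is to show that $\langle f,\tilde f\rangle\ll X^{-\gamma}$. Define finite sets of unitary operators by
\[
\cW_0:=\{U^l:1\le l\le L\},\qquad
\cW_{j+1}:=\{W^*V^lWV^{-l}:W\in\cW_j,\ 1\le l\le L\},
\]
and put $\rho_j:=\max_{W\in\cW_j}|\langle Wf,f\rangle|$.

\begin{Lemma}\label{L6}
One has $|\langle f,\tilde f\rangle|^2\ll L^{-1}+\rho_0$ and $\rho_j^2\ll L^{-1}+\rho_{j+1}$ for $j\ge0$.
\end{Lemma}

\proof. Let $T$ be unitary, $\|f_1\|+\|f_2\|\ll1$ and $\|Tf_2-f_2\|\ll\theta$. Then $\langle f_1,f_2\rangle=\langle T^lf_1,f_2\rangle+O(\Theta)$ for $1\le l\le L$. Averaging over $l$, we get
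\[
|\langle f_1,f_2\rangle|^2\ll\Bigl\|\frac1L\sum_{l=1}^LT^lf_1\Bigr\|^2+\Theta^2
\ll\frac1L+\max_{1\le l\le L}|\langle T^lf_1,f_1\rangle|.
\]
For the first assertion, take $(T,f_1,f_2)=(U,f,\tilde f)$. For the second, take $(V,Wf,f)$ and note that, by \eqref{inv},
\[
\langle V^lWf,Wf\rangle=\langle W^*V^lWV^{-l}f,f\rangle+O(\Theta).
\]
Since $\Theta\ll1/L$, the lemma follows.\edp

To describe the operators in $\cW_j$ we need some calculus. By a {\em symbol\/} we mean a function
\[
a(u,v)=\int_{\R^2}e(s_1u+s_2v)\,m_a(ds),
\]
where $m_a$ is a complex measure with $\|a\|_k:=\int(1+|s|)^k|m_a|(ds)<\infty$ for all $k\ge0$. Examples are the functions from $C_c^\infty(\R^2)$, as well as $\varphi(u)$ and $\psi(v)$. Put
\[
\Op(a):=\int E_s\,m_a(ds),\qquad E_sf(u):=e\Bigl(s_1u+\frac{s_1s_2}{2X}\Bigr)f\Bigl(u+\frac{s_2}X\Bigr).
\]
The $E_s$ are unitary, with $E_s^*=E_{-s}$. So $\|\Op(a)\|\le\|a\|_0$, and $\Op(a)$ is self-adjoint for real $a$. If $a$ depends on $u$ only, $\Op(a)$ multiplies $f$ by $a$. If $a$ depends on $v$ only, it multiplies $\cF f$ by $a$. In particular,
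\[
V=\exp\{2\pi iX\sigma\Op(\varphi)\},\qquad U=\exp\{2\pi iX\tau\Op(\psi)\}.
\]

A direct computation gives $E_sE_{s'}=e(D/(2X))E_{s+s'}$, where $D:=s_2s_1'-s_1s_2'$. Therefore
\begin{equation}\label{prod}
\|\Op(a)\Op(b)-\Op(ab)\|\ll X^{-1}\|a\|_1\|b\|_1
\end{equation}
and
\[
2\pi iX\bigl(\Op(a)\Op(b)-\Op(b)\Op(a)\bigr)=\Op([a,b]).
\]
Here $[a,b]$ is the symbol whose measure is the image of $-4\pi X\sin(\pi D/X)\,m_a(ds)m_b(ds')$ under $(s,s')\mapsto s+s'$. It is real if $a$ and $b$ are. From $|\sin t|\le|t|$ and $|\sin t-t|\le|t|^3$ we obtain
\begin{equation}\label{brack}
\begin{split}
\|[a,b]\|_k&\ll\|a\|_{k+1}\|b\|_{k+1},\\
\|[a,b]-(\partial_va\,\partial_ub-\partial_ua\,\partial_vb)\|_k&\ll X^{-2}\|a\|_{k+3}\|b\|_{k+3}.
\end{split}
\end{equation}

Call a family $(G_t)_{0\le t\le1}$ of real symbols {\em bounded\/} if, for each $k$, it is continuous in $t$ for the norm $\|\cdot\|_k$, and $\|G_t\|_k$ is bounded in terms of $k,\alpha,\beta,\delta$ only. The {\em flow\/} of $\lambda G_t$ is the family of unitary operators solving
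\[
P_t'=2\pi iX\lambda\Op(G_t)P_t,\qquad P_0={\rm Id}.
\]
For operators, $O(\cdot)$ refers to the operator norm.

\begin{Lemma}\label{L7}
Let $(G_t)$ and $(a_t)$ be bounded families, $0<\lambda\le\Theta$, and let $P_t$ be the flow of $\lambda G_t$. Then there is a bounded family $(b_t)$ such that
\[
P_t^*\Op(a_t)P_t=\Op\Bigl(a_t+\lambda\int_0^t[a_t,G_z]\,dz+\lambda^2b_t\Bigr)+O(X^{-3}).
\]
\end{Lemma}

\proof. For any fixed symbol $a$, differentiation in $t$ shows that
\[
P_t^*\Op(a)P_t=\Op(a)+\lambda\int_0^tP_z^*\Op([a,G_z])P_z\,dz.
\]
Take $a=a_t$ and apply the same identity to the integrand, $4q$ times in all. The terms of orders $\lambda^2,\ldots,\lambda^{4q-1}$ are integrals of iterated brackets. By \eqref{brack}, they add up to $\lambda^2\Op(b_t)$ for a bounded family $(b_t)$. Since the $P_z$ are unitary, the remainder has norm $O(\lambda^{4q})$. This is $O(X^{-3})$ by \eqref{par}.\edp

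Put $H_j(u,v):=(-\varphi'(u))^j\psi^{(j)}(v)$. By \eqref{brack},
\begin{equation}\label{Hj}
\|[\varphi,H_j]-H_{j+1}\|_k\ll X^{-2}\qquad\mbox{for each fixed $j$ and $k$}.
\end{equation}

\begin{Lemma}\label{L8}
Let $0\le j\le q-1$ and $W\in\cW_j$. There are $\lambda\in[\theta^{j+1},\Theta^{j+1}]$ and a bounded family $(R_t)$ such that $W=P_1+O(X^{-2})$, where $P_t$ is the flow of $\lambda(H_j+\Theta R_t)$.
\end{Lemma}

\proof. For $W=U^l$, take $\lambda=l\tau$ and $R_t=0$. Suppose that the assertion holds for some $W\in\cW_j$, and put $G_t:=H_j+\Theta R_t$. Let $1\le l\le L$, so that $l\sigma\in[\theta,\Theta]$. Put $Q_t:=P_t^*V^lP_tV^{-l}$. Then $W^*V^lWV^{-l}=Q_1+O(X^{-2})$ and
\begin{equation}\label{Q}
Q_t'=2\pi iX\lambda\,P_t^*\bigl(V^l\Op(G_t)V^{-l}-\Op(G_t)\bigr)P_t\,Q_t.
\end{equation}
The operator $V^{-l}$ is the flow of $l\sigma(-\varphi)$ at time one. So Lemma~\ref{L7}, \eqref{brack} and \eqref{Hj} give
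\begin{align*}
V^l\Op(G_t)V^{-l}-\Op(G_t)&=l\sigma\Op\bigl([\varphi,G_t]+l\sigma b_t\bigr)+O(X^{-3})\\
&=l\sigma\Op\bigl(H_{j+1}+\Theta\bar R_t\bigr)+O(X^{-3})
\end{align*}
for a bounded family $(\bar R_t)$. By Lemma~\ref{L7} again, conjugation by $P_t$ changes the last symbol by $\lambda$ times a bounded family, up to an operator $O(X^{-3})$. As $\lambda\le\Theta$, equation \eqref{Q} becomes
\[
Q_t'=\Bigl(2\pi iX\lambda l\sigma\Op\bigl(H_{j+1}+\Theta\tilde R_t\bigr)+O(X^{-2})\Bigr)Q_t,
\]
with $(\tilde R_t)$ bounded. Let $\tilde P_t$ be the flow of $\lambda l\sigma(H_{j+1}+\Theta\tilde R_t)$. Then $(\tilde P_t^*Q_t)'=O(X^{-2})$, so that $Q_1=\tilde P_1+O(X^{-2})$. This completes the induction step. There are fewer than $q$ steps, so all constants remain bounded.\edp

\begin{Lemma}\label{L9}
One has $\rho_{q-2}\ll\theta^{1/4}$.
\end{Lemma}

\proof. Let $W\in\cW_{q-2}$. Apply Lemma~\ref{L8} to $W^*VWV^{-1}\in\cW_{q-1}$, and put $\ep:=X\lambda$. By \eqref{par}, $\theta^{1/2}\le\ep\ll\theta^{1/4}$. The generator of the flow now has norm $O(\ep)$. Since $\Theta\ll\ep$ and $X^{-1}\le\theta\le\ep^2$, we get
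\begin{equation}\label{lin}
W^*VWV^{-1}={\rm Id}+2\pi i\ep\Op(H_{q-1})+O(\ep^2).
\end{equation}

As $1/\beta\notin\{0,1,2,\ldots\}$, the function $H_{q-1}$ has no zeros on the support of $\chi_1(u)\chi_1(v)$. Therefore
\[
b(u,v):=\chi_1(u)\chi_1(v)/H_{q-1}(u,v)
\]
is a fixed real function from $C_c^\infty(\R^2)$. Put $f_1:=\Op(b)f$, so that $\|f_1\|\ll1$. By \eqref{prod} and \eqref{supp},
\[
\|\Op(H_{q-1})f_1-f\|\ll X^{-1}.
\]
Multiplying \eqref{lin} by $W$, we deduce that
\[
\langle VWV^{-1}f_1,f\rangle=\langle Wf_1,f\rangle+2\pi i\ep\langle Wf,f\rangle+O(\ep^2).
\]

On the other hand, $V\Op(b)V^{-1}=\Op(b)+O(\theta)$ by Lemma~\ref{L7}. With \eqref{inv}, this gives $\|Vf_1-f_1\|\ll\theta$. Hence
\[
\langle VWV^{-1}f_1,f\rangle=\langle WV^{-1}f_1,V^{-1}f\rangle=\langle Wf_1,f\rangle+O(\theta).
\]
Comparing the two expressions, we obtain $\langle Wf,f\rangle\ll\ep+\theta/\ep\ll\theta^{1/4}$.\edp

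\proof\ {\em of Theorem~\ref{T4}.} By Lemma~\ref{L9}, $\rho_{q-2}\ll1/L$. Applying Lemma~\ref{L6} $q-1$ times, we get
\[
|\langle f,\tilde f\rangle|\ll L^{-2^{1-q}}\ll X^{-\gamma},
\]
because $L\gg X^{1/(4q^2)}$. In view of \eqref{inner}, this proves the theorem. The proofs of Theorems~\ref{T3} and~\ref{T1} are now complete as well.\edp

\begin{thebibliography}{99}

\bibitem{Al} Alsmeyer, G. On generalized renewal measures and certain first passage times. {\em Ann. Probab.} {\bf 20} (1992), 1229--1247.

\bibitem{BI} Bombieri, E. and Iwaniec, H. On the order of $\zeta(\frac12+it)$. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 13} (1986), 449--472.

\bibitem{BB} Borovkov, A.A. and Borovkov, K.A. Blackwell-type theorems for weighted renewal functions. arXiv:1201.0836 (2012).

\bibitem{FI} Fouvry, \'E. and Iwaniec, H. Exponential sums with monomials. {\em J. Number Theory} {\bf 33} (1989), 311--333.

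\bibitem{GIK} Galambos, J., Indlekofer, K.-H. and K\'atai, I. A renewal theorem for random walks in multidimensional time. {\em Trans. Amer. Math. Soc.} {\bf 300} (1987), 759--769.

\bibitem{GK} Galambos, J. and K\'atai, I. A note on random walks in multidimensional time. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 99} (1986), 163--170.

\bibitem{GKLN} Garaev, M.Z., K\"uhleitner, M., Luca, F. and Nowak, W.G. Asymptotic formulas for certain arithmetic functions. {\em Math. Slovaca} {\bf 58} (2008), 301--308.

\bibitem{HL} Hardy, G.H. and Littlewood, J.E. The approximate functional equation in the theory of the zeta-function, with applications to the divisor-problems of Dirichlet and Piltz. {\em Proc. London Math. Soc.} (2) {\bf 21} (1923), 39--74.

\bibitem{Iv} Ivi\'c, A. {\em The Riemann Zeta-Function.} Wiley, New York, 1985.

\bibitem{KP} Kaczorowski, J. and Perelli, A. On the structure of the Selberg class, VII: $1<d<2$. {\em Ann. of Math.} {\bf 173} (2011), 1397--1441.

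\bibitem{MM} Maejima, M. and Mori, T. Some renewal theorems for random walks in multidimensional time. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 95} (1984), 149--154.

\bibitem{NW} Ney, P. and Wainger, S. The renewal theorem for a random walk in two-dimensional time. {\em Studia Math.} {\bf 44} (1972), 71--85.

\bibitem{Pe} Petrov, V.V. {\em Sums of Independent Random Variables.} Springer, Berlin, 1975.

\bibitem{RS} Robert, O. and Sargos, P. Three-dimensional exponential sums with monomials. {\em J. Reine Angew. Math.} {\bf 591} (2006), 1--20.

\bibitem{Sh} Shiu, P. A Brun--Titchmarsh theorem for multiplicative functions. {\em J. Reine Angew. Math.} {\bf 313} (1980), 161--170.

\bibitem{Zh} Zhai, W. Asymptotics for a class of arithmetic functions. {\em Acta Arith.} {\bf 170} (2015), 135--160.

\bibitem{Zw} Zworski, M. {\em Semiclassical Analysis.} Amer. Math. Soc., Providence, 2012.

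\end{thebibliography}

\end{document}
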